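\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\rU}{\mathrm{U}}

\title{Quantum subgroups of graded twistings via the adjoint action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bichon, Neshveyev and Yamashita describing the nonclassical quantum subgroups of a graded twisting of a compact group. It rests on one formula, for the adjoint action of the twisted Hopf algebra on its component of degree zero. Apart from classical facts about compact groups, only the Hopf algebra axioms are used. The twisting group does not have to be finite.
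\end{abstract}

\maketitle

\section*{Introduction}

The study of subgroups of twisted compact groups goes back to Podle\'s~\cite{Pod}, who determined the quantum subgroups of $\SU_{-1}(2)$. The case of $\SU_{-1}(3)$ was treated by Bichon and Yuncken~\cite{BY}. In~\cite{BNY16}, Bichon, Neshveyev and Yamashita introduced the graded twisting $G^{t,\alpha}$ of a compact group $G$ by an action $\alpha$ of an abelian group $\Gamma$. The result they single out as their main one, \cite[Theorem~4.3]{BNY16}, says that for finite $\Gamma$, under an assumption on the stabilizers, all nonclassical quantum subgroups of $G^{t,\alpha}$ are twistings of subgroups of $G$. Their proof first classifies the irreducible representations of the C$^*$-algebra $C(G^{t,\alpha})$ by means of crossed products, and then examines tensor products of these representations.

Two algebraic approaches have appeared since then.
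\begin{enumerate}
\item For $\Gamma$ of prime order, the same authors proved a version of the theorem for algebraic groups~\cite[Section~2]{BNY18}. The argument goes through exact sequences of Hopf algebras, and depends on the theorem that a Hopf algebra is faithfully flat over a commutative Hopf subalgebra. Faithful flatness played a similar role in the work of Bichon and Dubois-Violette~\cite{BDV} on half-commutative Hopf algebras.
\item Calder\'on and Galindo~\cite{CG} recently classified the quasi-Hopf ideals of arbitrary faithfully graded quasi-Hopf algebras. They attach to an ideal a normal subgroup of the grading group, and prove a splitting theorem for an associated intermediate quotient. The homogeneity of ideals that we need can also be deduced from this structure theory.
\end{enumerate}

In this note we prove the theorem in full, and with no finiteness assumption on $\Gamma$, using none of these tools. The difficulty in every approach is to show that a Hopf ideal $J$ with noncommutative quotient is graded. We observe that the adjoint action of an element $a=\sum_g a_g$ of the twisted algebra on a function $f$ of degree zero is given by
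$$
f\mapsto\sum_g\eps(a_g)\alpha_g(f).
$$
If $a\in J$, the result lies in $J$. Evaluating it at one point with a free orbit gives $\eps(a_g)=0$ for all $g$, and it follows at once that $J$ is graded. The same formula shows that the relevant subgroup of $G$ is $\alpha$-invariant.

Our contribution is this shortcut. The formula itself is an instance of the Miyashita action of a strongly graded ring~\cite{NVO}, and the commutation relation behind it was used in~\cite[Lemma~2.7]{BNY18} and~\cite[Section~2.2]{BP}. The remaining ingredients are elementary and known: the passage from the vanishing of the numbers $\eps(a_g)$ to homogeneity~\cite[Proposition~4.1]{BNY16}, the use of strong gradings~\cite[Sections~1.1 and~2.1]{BNY18}, and the commutativity test~\cite[Lemma~2.7]{BNY18}. We prove all of them below. Statement numbers refer to the arXiv versions.

\smallskip

Section~\ref{sec:prelim} fixes the notation and recalls the twisting. Section~\ref{sec:subgroups} contains the theorem and its proof, followed by two remarks and an example with infinite $\Gamma$.

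\section{Preliminaries}\label{sec:prelim}

\subsection{Regular functions and gradings}

For a compact group $K$, let $\Pol(K)$ be the Hopf $*$-algebra of matrix coefficients of its finite dimensional representations. It separates the points of $K$. For a closed subgroup $L$, let $I_L\subset\Pol(K)$ be the ideal of functions vanishing on $L$, so that $\Pol(K)/I_L=\Pol(L)$. We use classical Tannaka--Krein duality in the following form, see \cite[\S30]{HR} and~\cite[Chapter~1]{NT}.
\begin{quote}
(TK)\ \emph{The map $L\mapsto I_L$ is a bijection from the closed subgroups of $K$ onto the Hopf $*$-ideals of $\Pol(K)$. Its inverse sends an ideal to its zero set.}
\end{quote}

Throughout, $G$ is a compact group, $\Gamma$ is a discrete abelian group with unit $e$, and $i\colon\hat\Gamma\to Z(G)$ is an injective continuous homomorphism. We identify $\hat\Gamma$ with its image $Z$, and put $A=\Pol(G)$. Then $A=\bigoplus_{g\in\Gamma}A_g$, where
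$$
A_g=\{a\in A\mid a(\psi x)=\psi(g)a(x)\ \text{for all}\ \psi\in Z,\ x\in G\}
$$
is spanned by the coefficients of the irreducible representations on which $Z$ acts by the character~$g$. In particular,
$$
A_gA_h\subset A_{gh},\qquad \Delta(A_g)\subset A_g\otimes A_g,\qquad S(A_g)\subset A_{g^{-1}},\qquad A_e=\Pol(G/Z).
$$
The components of $a\in A$ are $a_g(x)=\int_Z\overline{\psi(g)}a(\psi x)\,d\psi$. A subspace of $A$ is \emph{graded} if it contains the components of all its elements.

Every character of $Z$ occurs in some irreducible representation of $G$. Hence each $A_g$ contains an element $b$ with $\eps(b)=1$, for instance a diagonal matrix coefficient. From $b_{(1)}S(b_{(2)})=1$ we get finitely many functions
\begin{equation}\label{eq:strong}
u_j\in A_g,\quad v_j\in A_{g^{-1}}\quad\text{such that}\quad\sum_ju_jv_j=1.
\end{equation}

\subsection{Graded twisting}

Let $\alpha$ be an action of $\Gamma$ on $G$ by continuous automorphisms fixing every point of $Z$. It acts on $A$ by $\alpha_g(a)(x)=a(\alpha_g^{-1}(x))$, and preserves each $A_h$. By definition, $\Pol(G^{t,\alpha})$ is the Hopf $*$-subalgebra $\bigoplus_gA_g\otimes g$ of the crossed product $A\rtimes_\alpha\Gamma$. We identify $a\otimes g$ with $a$ and denote the result by $A^t$. Thus $A^t$ is the coalgebra $A$, with product, antipode and involution
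\begin{equation}\label{eq:twist}
a\cdot b=a\alpha_g(b),\qquad S^t(a)=\alpha_g^{-1}(S(a)),\qquad a^\star=\alpha_g^{-1}(\bar a)\qquad(a\in A_g,\ b\in A).
\end{equation}
A dot always denotes the twisted product, and juxtaposition the pointwise one. On $A_e$ the twisted operations are the usual ones, so $\Pol(G/Z)$ is a Hopf $*$-subalgebra of $A^t$.

Call a closed subgroup $H\subset G$ \emph{admissible} if it contains $Z$ and is $\alpha$-invariant. Then $I_H$ is graded, by the integral formula for $a_g$, and $\alpha$-invariant. By \eqref{eq:twist} it is therefore a Hopf $*$-ideal of~$A^t$, and $A^t/I_H=\Pol(H^{t,\alpha})$.

\section{Quantum subgroups}\label{sec:subgroups}

\subsection{Formulation of the result}

Following~\cite{BNY16}, we put
\begin{align*}
G_\reg&=\{x\in G\mid\alpha_g(x)\notin Zx\ \text{for all}\ g\ne e\},\\
G_1&=\{x\in G\mid\alpha_g(x)\in Zx\ \text{for all}\ g\},\\
G^\Gamma&=\{x\in G\mid\alpha_g(x)=x\ \text{for all}\ g\}.
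\end{align*}
Equivalently, $G_\reg$ is the set of points with trivial stabilizer for the action $(g,\psi).x=\psi\alpha_g(x)$ of $\Gamma\times\hat\Gamma$.

\begin{theorem}\label{thm:main}
Let $G$, $\Gamma$, $i$, $\alpha$ be as in Section~\ref{sec:prelim}, with $\Gamma\ne\{e\}$. Suppose that either
\begin{enumerate}
\item[(i)] $\wedge^2\Gamma=0$ and $G=G_\reg\cup G_1$, or
\item[(ii)] $G=G_\reg\cup G^\Gamma$.
\end{enumerate}
Then $H\mapsto I_H$ is a bijection from the set of admissible subgroups of $G$ that meet $G_\reg$ onto the set of Hopf $*$-ideals $J\subset\Pol(G^{t,\alpha})$ such that $\Pol(G^{t,\alpha})/J$ is noncommutative.
\end{theorem}

For finite $\Gamma$ this is \cite[Theorem~4.3]{BNY16}. The assumption $\Gamma\ne\{e\}$ is tacit there. It cannot be omitted, since for trivial $\Gamma$ we have $G_\reg=G$, while all quotients are commutative.

\subsection{Hopf ideals and the adjoint action}

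Neither (i) nor (ii) is needed for the main step.

\begin{proposition}\label{prop:main}
For every Hopf $*$-ideal $J\subset A^t$ there is an admissible subgroup $H\subset G$ such that $I_H\subset J$, with equality if $H$ meets $G_\reg$.
\end{proposition}

\begin{proof}
The space $J_e=J\cap A_e$ is the kernel of the Hopf $*$-algebra homomorphism $\Pol(G/Z)\to A^t/J$. By (TK), its zero set in $G$ is a closed subgroup $H\supset Z$, and $J_e=I_H\cap A_e$.

Fix $g\in\Gamma$, and take $u_j,v_j$ as in \eqref{eq:strong}. For $a\in A_g$ we have
$$
av_j=a\cdot\alpha_g^{-1}(v_j)\in A_e\qquad\text{and}\qquad a=\sum_j(av_j)\cdot u_j=\sum_j(av_j)u_j.
$$
So $a\in J$ if and only if all the $av_j$ lie in $J_e=I_H\cap A_e$, and this holds if and only if $a\in I_H$. Thus $J$ and $I_H$ have the same homogeneous elements. As $I_H$ is graded, we get $I_H\subset J$, with equality if $J$ is graded.

Next we compute the adjoint action on $f\in A_e$. For $a\in A_g$, formulas \eqref{eq:twist} give
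$$
a_{(1)}\cdot f\cdot S^t(a_{(2)})=a_{(1)}\alpha_g(f)S(a_{(2)})=\eps(a)\alpha_g(f).
$$
By linearity,
\begin{equation}\label{eq:ad}
a_{(1)}\cdot f\cdot S^t(a_{(2)})=\sum_{g\in\Gamma}\eps(a_g)\alpha_g(f)\qquad(a\in A,\ f\in A_e).
\end{equation}
Since $J$ is a Hopf ideal, the left side belongs to $J$ if $f\in J$ or $a\in J$. The right side belongs to $A_e$. So in either case this element lies in $J_e$.

Taking $f\in J_e$, and $a\in A_g$ with $\eps(a)=1$, we obtain $\alpha_g(J_e)\subset J_e$ for all $g$. Hence $H$ is admissible.

Now assume that $x\in H\cap G_\reg$, and take $a\in J$. Evaluating \eqref{eq:ad} at $x$, we obtain
$$
\sum_{g\in\Gamma}\eps(a_g)f(\alpha_g^{-1}(x))=0\qquad\text{for all}\ f\in\Pol(G/Z).
$$
The sum is finite, and the points $\alpha_g^{-1}(x)$ have distinct images in $G/Z$. Since evaluations at distinct points are linearly independent, $\eps(a_g)=0$ for all $g$. In other words, each functional $\eps_g\colon a\mapsto\eps(a_g)$ vanishes on $J$. As $\Delta(J)\subset J\otimes A+A\otimes J$, it follows that
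$$
a_g=(\iota\otimes\eps_g)\Delta(a)\in J\qquad(a\in J),
$$
where $\iota$ is the identity map. Therefore $J$ is graded, and $J=I_H$.
\end{proof}

\subsection{Noncommutative quotients}

It remains to decide when $\Pol(H^{t,\alpha})$ is commutative.

\begin{lemma}\label{lem:comm}
Under the assumptions of Theorem~\ref{thm:main}, an admissible subgroup $H$ meets $G_\reg$ if and only if $A^t/I_H$ is noncommutative.
\end{lemma}

\begin{proof}
Let $x\in H\cap G_\reg$ and $g\ne e$. Choose $f\in A_e$ with $f(\alpha_g^{-1}(x))\ne f(x)$, and use \eqref{eq:strong} to choose $a\in A_g$ with $a(x)\ne0$. Then $a\cdot f-f\cdot a=a(\alpha_g(f)-f)$ is nonzero at $x$, so it is not in $I_H$.

Conversely, suppose that $H$ does not meet $G_\reg$, and let $x\in H$. Then $x\in G_1$, so $\alpha_g^{-1}(x)=\psi_gx$ for unique $\psi_g\in Z=\hat\Gamma$. Since $\alpha$ fixes $Z$, the map $g\mapsto\psi_g$ is a homomorphism. For $a\in A_g$ and $b\in A_h$ we have
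$$
(a\cdot b)(x)=\psi_g(h)a(x)b(x),\qquad(b\cdot a)(x)=\psi_h(g)a(x)b(x).
$$
The alternating bicharacter $\psi_g(h)\psi_h(g)^{-1}$ is trivial: in case (i) because $\wedge^2\Gamma=0$, and in case (ii) because all the $\psi_g$ are trivial. Thus all commutators in $A^t$ vanish on $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $H\mapsto I_H$ takes values in the required set by Lemma~\ref{lem:comm}, and it is injective by (TK). Let $J$ be a Hopf $*$-ideal with $A^t/J$ noncommutative, and let $H$ be given by Proposition~\ref{prop:main}. As $I_H\subset J$, the algebra $A^t/I_H$ is noncommutative too. So $H$ meets $G_\reg$ by the lemma, and $J=I_H$ by the proposition.
\end{proof}

\subsection{Remarks and an example}

\begin{remark}
For the equality $J=I_H$ in Proposition~\ref{prop:main} it is enough that $\Gamma$ act faithfully on $H/Z$. Indeed, $p(a)=\sum_g\eps(a_g)g$ defines a coalgebra map $A\to\C\Gamma$, so $p(J)$ is a coideal. Suppose that $p(J)\ne0$. Distinct group-like elements of $\C\Gamma/p(J)$ are linearly independent, so $p(a)=g-h$ for some $a\in J$ and $g\ne h$. By \eqref{eq:ad}, $\alpha_g(f)-\alpha_h(f)$ vanishes on $H$ for all $f\in A_e$, which contradicts faithfulness. Hence all the $\eps_g$ vanish on $J$, and we conclude as before.
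\end{remark}

\begin{remark}
The involution was needed only in order to apply (TK). Let $G$ be an affine algebraic group over an algebraically closed field of characteristic zero, and let $\Gamma$ be finite. The analogue of (TK) for Hopf ideals and Zariski closed subgroups follows from the Nullstellensatz and Cartier's theorem that commutative Hopf algebras in characteristic zero are reduced~\cite[Section~11.4]{Wat}. With the integral over $Z$ replaced by a finite average, the same proof gives Theorem~\ref{thm:main} for Hopf ideals in this setting. For $\Gamma$ of prime order one recovers the description of noncommutative quotients in~\cite[Section~2.2]{BNY18}.
\end{remark}

\begin{example}
Let $G=\rU(2)$ and $\Gamma=\ZZ$, with $Z=\T$ the group of scalar matrices. Fix $\xi\in\T$ which is not a root of unity, and let
$$
\alpha_n\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}a&\xi^{-n}b\\\xi^nc&d\end{pmatrix}.
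$$
For roots of unity, the corresponding action of a finite cyclic group is studied in~\cite[Section~4.3]{BNY16}. The diagonal torus $T$ is fixed pointwise. A nondiagonal unitary $x$ has $bc\ne0$, so $\alpha_n(x)\in Zx$ forces $\xi^{2n}=1$, that is, $n=0$. Hence $G_\reg=G\setminus T$, and Theorem~\ref{thm:main} applies.

Let $H$ be an admissible subgroup not contained in $T$. It is normalized by $T$, since the powers of $\xi$ are dense in $\T$. The closed subgroup $HT$ is then either the normalizer $N$ of $T$ or $\rU(2)$. In the first case $H$ contains an antidiagonal matrix. Its commutators with $T$, together with $Z$, generate $T$, so $H=N$. In the second case $H/Z$ is a nontrivial normal subgroup of $\mathrm{SO}(3)$, so $H=\rU(2)$. Therefore $N^{t,\alpha}$ is the only proper nonclassical quantum subgroup of $\rU(2)^{t,\alpha}$.
\end{example}

\begin{thebibliography}{BNY18}

\bibitem[BDV13]{BDV}
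J.~Bichon and M.~Dubois-Violette, \emph{Half-commutative orthogonal Hopf algebras}, Pacific J. Math. \textbf{263} (2013), 13--28, arXiv:1202.5120.

\bibitem[BNY16]{BNY16}
J.~Bichon, S.~Neshveyev, and M.~Yamashita, \emph{Graded twisting of categories and quantum groups by group actions}, Ann. Inst. Fourier \textbf{66} (2016), no.~6, 2299--2338, arXiv:1506.09194.

\bibitem[BNY18]{BNY18}
J.~Bichon, S.~Neshveyev, and M.~Yamashita, \emph{Graded twisting of comodule algebras and module categories}, J. Noncommut. Geom. \textbf{12} (2018), 331--368, arXiv:1604.02078.

\bibitem[BP20]{BP}
J.~Bichon and M.~Paradis, \emph{Some isomorphism results for graded twistings of function algebras on finite groups} (2020), arXiv:2003.05172.

\bibitem[BY14]{BY}
J.~Bichon and R.~Yuncken, \emph{Quantum subgroups of the compact quantum group $\SU_{-1}(3)$}, Bull. Lond. Math. Soc. \textbf{46} (2014), 315--328, arXiv:1306.6244.

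\bibitem[CG26]{CG}
F.~Calder\'on and C.~Galindo, \emph{Quotients of graded quasi-Hopf algebras} (2026), arXiv:2607.14381.

\bibitem[HR70]{HR}
E.~Hewitt and K.~A. Ross, \emph{Abstract harmonic analysis. Vol.~II}, Springer, 1970.

\bibitem[NVO04]{NVO}
C.~N\u{a}st\u{a}sescu and F.~Van Oystaeyen, \emph{Methods of graded rings}, Lecture Notes in Mathematics, vol.~1836, Springer, 2004.

\bibitem[NT13]{NT}
S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es, vol.~20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem[Pod95]{Pod}
P.~Podle\'s, \emph{Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $\SU(2)$ and $\mathrm{SO}(3)$ groups}, Comm. Math. Phys. \textbf{170} (1995), 1--20.

\bibitem[Wat79]{Wat}
W.~C. Waterhouse, \emph{Introduction to affine group schemes}, Graduate Texts in Mathematics, vol.~66, Springer, 1979.

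\end{thebibliography}

\end{document}
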